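\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title{Equitable list coloring of sparse graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{$(a,b)$-sparse} if each nonempty set $A$ of its vertices
induces at most $a|A|+b$ edges. Kierstead, Kostochka and Xiang proved that a
graph of minimum degree at least $2$ is strongly equitably $3$-choosable if it
is $(\frac76,\frac13)$-sparse, and strongly equitably $4$-choosable if it is
$(\frac54,\frac12)$-sparse, and that both bounds are sharp.

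We give a short, self-contained proof. It rests on the observation that the
sparseness of all subgraphs can be replaced by $2$-degeneracy and one inequality
for the whole graph. A single argument then covers every number $k\geq3$ of
colors, so both results also hold for longer lists.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. A graph $G=(V,E)$ has $|G|$ vertices and
$\|G\|$ edges, and its minimum and maximum degrees are $\delta(G)$ and
$\Delta(G)$. We write $d(v)$ for the degree of a vertex $v$, and $N(v)$ and
$N[v]$ for its open and closed neighborhoods. The largest average degree of a
subgraph of $G$ is $\mad(G)$. If each nonempty subgraph of $G$ has a vertex of
degree at most $2$, then $G$ is \emph{$2$-degenerate}.

\subsection{Equitable coloring}

An \emph{equitable $k$-coloring} of an $n$-vertex graph partitions its vertices
into $k$ independent sets, each of size $\lfloor n/k\rfloor$ or
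$\lceil n/k\rceil$. Hajnal and Szemer\'edi~\cite{HS} showed in 1970 that $G$ has
such a coloring whenever $k>\Delta(G)$; the survey~\cite{KKXs} describes later
developments. Sparse graphs often need far fewer colors, as Bollob\'as and
Guy~\cite{BG} showed for trees in 1983. Large stars show that sparseness alone
is not enough, and one way to exclude them is to ask that $\delta(G)\geq2$. Wu
and Wang~\cite{WW} did this in 2008 for planar graphs of large girth, and their
bounds were improved in~\cite{LSSY}.

\begin{thm}[Luo, Sereni, Stephens and Yu]
Let $G$ be planar with $\delta(G)\geq2$. If $G$ has girth at least $14$, then it
has an equitable $3$-coloring. If it has girth at least $10$, then it has an
equitable $k$-coloring for all $k\geq4$.
\end{thm}

\subsection{Equitable and strongly equitable list coloring}

A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$
colors, and an \emph{$L$-coloring} is a proper coloring in which each $v$ has a
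color from $L(v)$. Following Kostochka, Pelsmajer and West~\cite{KPW}, a graph
$G$ is \emph{equitably $k$-choosable} if for each such $L$ some $L$-coloring
uses every color at most $\lceil|G|/k\rceil$ times. Dong and Zhang~\cite{DZ}
proved in 2018 that this holds when $\mad(G)<3$ and
$k\geq\max\{\Delta(G),4\}$.

Kierstead, Kostochka and Xiang~\cite{KKXp} introduced a stronger notion, which
can be stated as follows. Write $|G|=kq+r$ with $0\leq r<k$. An $L$-coloring is
\emph{strongly equitable} (SE) if it uses no color more than $q+1$ times, and at
most $r$ colors exactly $q+1$ times. If one exists for each $k$-list assignment
$L$, then $G$ is \emph{SE $k$-choosable}. Such a graph is equitably
$k$-choosable, and taking all lists equal shows that it has an equitable
$k$-coloring. Our subject is the main theorem of~\cite{KKX}.

\begin{thm}[Kierstead, Kostochka and Xiang]\label{thm:main}
A graph $G=(V,E)$ with $\delta(G)\geq2$ is SE $3$-choosable if
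\begin{equation}\label{eq:3}
6\|G[A]\|\leq7|A|+2\quad\text{for all nonempty }A\subseteq V,
\end{equation}
and is SE $4$-choosable if
\begin{equation}\label{eq:4}
4\|G[A]\|\leq5|A|+2\quad\text{for all nonempty }A\subseteq V.
\end{equation}
Each statement fails for infinitely many graphs when $+2$ is replaced by $+3$.
\end{thm}

The proof in~\cite{KKX}, the only one we know of, bounds a potential on every
subgraph. Deleting vertices can create leaves and so violate this bound. To
deal with that, the proof uses supermodularity, auxiliary graphs, a
decomposition into a core and a buffer, and a long list of configurations. It
ends with a case analysis that invokes a further theorem on equitable list
coloring.

We keep track of just one number, the \emph{excess} of the whole graph. It never
increases when vertices are deleted, and while it is positive, a $2$-degenerate
graph has a vertex of degree at most $2$ whose deletion lowers it. Because of
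this, we only need to find the beginning of a reducible set; the rest can be
collected anywhere in the graph. The argument is the same for all $k$. It shows
that \eqref{eq:3} suffices for every $k\geq3$ and \eqref{eq:4} for every
$k\geq4$, as the authors of~\cite{KKX} expected.

Several ingredients are borrowed. Extending a coloring to $k$ new vertices with
distinct colors is the method of~\cite{KPW}, refined in~\cite{P,KKX}. Reducing
paths of vertices of degree $2$ and then discharging is the plan
of~\cite{LSSY,KKX}. The excess is adapted from the potential of~\cite{KKX}, and
the sharpness examples are taken from that paper. We prove everything that we
use.

Section~\ref{sec:setup} states a more general theorem and deduces the positive
part of Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} verifies sharpness.
The general theorem is proved in Sections~\ref{sec:general}--\ref{sec:dis}.
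Section~\ref{sec:rem} contains some further consequences.

\section{Setup}\label{sec:setup}

\subsection{Organization of the proof}

A \emph{weighting} of $G$ is a function $w:V\to\{0,1,2,\dots\}$ such that
\begin{enumerate}[label=(W\arabic*)]
\item $d(v)\leq w(v)+2$ for every vertex $v$, and
\item every cycle of $G$ has a vertex of positive weight.
\end{enumerate}
The \emph{excess} $\xi(G)$ is the least total weight of a weighting. A cycle
whose vertices all have degree $2$ in $G$ is a component. So if $c(G)$
components of $G$ are cycles, then
\begin{equation}\label{eq:xi}
\xi(G)=c(G)+\sum_{v\in V}\max\{d(v)-2,0\}.
\end{equation}
For $k\geq3$ and $n=kq+r$ with $0\leq r<k$, put
\[
b_k(n):=(k-2)q+\min\{r,k-2\}
=n-\Big\lfloor\frac nk\Big\rfloor-\Big\lfloor\frac{n+1}k\Big\rfloor .
\]
This is nondecreasing in $k$. Also, $b_k(n+1)-b_k(n)$ is $0$ if $r\geq k-2$ and
is $1$ otherwise, so
\begin{equation}\label{eq:b}
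b_k(n+t)\geq b_k(n)+1\quad\text{for all }t\geq3.
\end{equation}

\begin{thm}\label{thm:general}
Let $k\geq3$. Every $2$-degenerate graph $G$ with $\xi(G)\leq b_k(|G|)$ is SE
$k$-choosable.
\end{thm}

\begin{proof}[Deduction of the positive part of Theorem~\ref{thm:main}]
A subgraph with minimum degree at least $3$ has $a\geq4$ vertices and at least
$3a/2$ edges, which violates both \eqref{eq:3} and \eqref{eq:4}. So $G$ is
$2$-degenerate. Obtain $H$ from $G$ by deleting the components that are cycles,
and set $h:=|H|$. As $\delta(G)\geq2$, \eqref{eq:xi} gives
$\xi(H)=2(\|H\|-h)$. Taking $A=V(H)$ in \eqref{eq:3} or \eqref{eq:4} yields,
respectively,
\[
\xi(H)\leq\Big\lfloor\frac{h+2}3\Big\rfloor=b_3(h)
\qquad\text{or}\qquad
\xi(H)\leq2\Big\lfloor\frac{h+2}4\Big\rfloor\leq b_4(h);
\]
these bounds also hold if $h=0$. Restoring a cycle adds $1$ to the excess and at
least $3$ to the order. By \eqref{eq:b}, $\xi(G)\leq b_k(|G|)$ for all $k\geq3$
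in the first case, and for all $k\geq4$ in the second. Now apply
Theorem~\ref{thm:general}.
\end{proof}

\subsection{Notation}

For $S\subseteq V$, we write $S+v$ for $S\cup\{v\}$ and $w(S)$ for
$\sum_{v\in S}w(v)$. A \emph{leaf} is a vertex of degree $1$. The graph with no
vertices has excess $0$ and is SE $k$-choosable.

\section{Sharpness examples}\label{sec:sharp}

The following graphs come from~\cite[Section~3]{KKX}. They have minimum degree
$2$, and they prove the last sentence of Theorem~\ref{thm:main}.

\begin{example}
Let $p\geq0$, and let $G$ be a union of cycles that share one vertex $x$ and are
otherwise disjoint.
\begin{enumerate}[label=(\alph*)]
\item If five of the cycles have length $5$ and the other $p$ have length $7$,
then $6\|G[A]\|\leq7|A|+3$ for all $A\subseteq V$, but $G$ has no equitable
$3$-coloring.
\item If four of the cycles have length $3$ and the other $p$ have length $5$,
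then $4\|G[A]\|\leq5|A|+3$ for all $A\subseteq V$, but $G$ has no equitable
$4$-coloring.
\end{enumerate}
\end{example}

\begin{proof}
In (a), $|G|=3(2p+7)$, while an independent set containing $x$ has at most
$2p+6$ vertices. In (b), $|G|=4(p+2)+1$, while such a set has at most $p+1$
vertices. In both cases the color class of $x$ is too small.

If $x\notin A$, then $G[A]$ is a forest and the inequalities are clear. Let
$x\in A$, and suppose $G[A]$ contains exactly $i$ of the shorter cycles and $j$
of the longer ones. Then $\|G[A]\|\leq|A|-1+i+j$. In (a), $|A|\geq1+4i+6j$, so
$6\|G[A]\|-7|A|\leq2i-7\leq3$. In (b), $|A|\geq1+2i+4j$, so
$4\|G[A]\|-5|A|\leq2i-5\leq3$.
\end{proof}

\section{Deleting vertices in general graphs}\label{sec:general}

We first record how deletion affects the excess, and then dispose of the
remainder $r$.

\begin{lem}\label{lem:delete}
Let $w$ be a weighting of $G$, and let $S\subseteq V$.
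\begin{enumerate}[label=\textup{(\alph*)}]
\item $\xi(G-S)\leq w(V)-w(S)$.
\item If some $z\notin S$ with $w(z)\geq2$ has a neighbor in $S$, then
$\xi(G-S)\leq w(V)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction of $w$ is a weighting of $G-S$. In (b) we may also lower $w(z)$
by $1$, since the degree of $z$ has dropped and its weight stays positive.
\end{proof}

\begin{lem}\label{lem:vertex}
If $G$ is nonempty and $2$-degenerate, then some vertex $v$ satisfies
$d(v)\leq2$ and $\xi(G-v)\leq\max\{\xi(G)-1,0\}$.
\end{lem}

\begin{proof}
If $\xi(G)=0$, any vertex will do. Otherwise take a weighting $w$ with
$w(V)=\xi(G)$, and a component of positive weight. This component has a vertex
of degree at most $2$. If that vertex has positive weight, we are done by
Lemma~\ref{lem:delete}(a). If not, the component has an edge $vz$ with
$w(v)=0<w(z)$. By Lemma~\ref{lem:delete}(b), we may assume $w(z)=1$.

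Consider the cycles on which $z$ is the only vertex of positive weight. They are
edge-disjoint, because their other vertices have degree $2$. As $d(z)\leq3$,
there is at most one of them. If there is one, choose $v$ anew as a neighbor of
$z$ on it. Now $d(v)\leq2$ and $G-v$ has no such cycle, so lowering $w(z)$ to
$0$ gives a weighting of $G-v$.
\end{proof}

\begin{lem}\label{lem:divisible}
Fix $k\geq3$. If Theorem~\ref{thm:general} holds for graphs of order divisible
by $k$, then it holds for all graphs.
\end{lem}

\begin{proof}
Let $G$ satisfy the hypothesis of the theorem, let $L$ be a $k$-list assignment,
and write $|G|=kq+r$ with $0\leq r<k$. We use induction on $r$; the case $r=0$
is given.

Suppose $1\leq r\leq k-2$, and take $v$ from Lemma~\ref{lem:vertex}. Then
$\xi(G-v)\leq(k-2)q+r-1$, so $G-v$ has an SE $L$-coloring. At most $r-1$ colors
are used $q+1$ times, and at most two are used on $N(v)$. As $r+1<k$, we can
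give $v$ a color from $L(v)$ of neither kind. The resulting coloring is SE.

Suppose $r=k-1$, and add an isolated vertex with any list of size $k$. As
$b_k(|G|+1)=b_k(|G|)$, the new graph can be colored from its lists using each
color at most $q+1$ times. The restriction to $G$ is SE, because $|G|<k(q+1)$.
\end{proof}

\section{Forbidden seeds in minimum counterexamples}\label{sec:seeds}

Assume that Theorem~\ref{thm:general} is false for some $k\geq3$. By
Lemma~\ref{lem:divisible}, it has a counterexample $G=(V,E)$ of order $kq$.
Choose one with $q$ least; then $q\geq1$. Fix a $k$-list assignment $L$ for which
$G$ has no SE $L$-coloring, and a weighting $w$ with $w(V)\leq(k-2)q$. Call a
vertex $v$
\[
\text{\emph{light} if }w(v)=0,\qquad
\text{\emph{medium} if }1\leq w(v)\leq k-3,\qquad
\text{\emph{heavy} if }w(v)\geq k-2.
\]
When $k=3$ there are no medium vertices.

A \emph{labeling} of $S\subseteq V$ gives the vertices of $S$ distinct labels
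from $\{0,\dots,k-1\}$, including $0$ and $1$, so that a vertex with label $i$
has at most $i$ neighbors outside $S$. Non-heavy vertices have degree at most
$k-1$, so
\begin{equation}\label{eq:label}
\text{a non-heavy vertex with a neighbor in $S$ has at most $k-2$ neighbors
outside $S$.}
\end{equation}
A \emph{seed} is a set $S$ that has a labeling and satisfies
\begin{equation}\label{eq:seed}
\xi(G-S)\leq(k-2)q-(|S|-2).
\end{equation}
By Lemma~\ref{lem:delete}(a), \emph{a set with a labeling is a seed if it has at
most two light vertices or contains a heavy vertex}, since then
$w(S)\geq|S|-2$. Unless we say otherwise, this is the reason that
\eqref{eq:seed} holds for the seeds below.

\begin{lem}\label{lem:seed}
$G$ has no seed.
\end{lem}

\begin{proof}
Let $S$ be a largest seed. Suppose $|S|<k$. Then $G-S$ is nonempty and the right
side of \eqref{eq:seed} is positive. Apply Lemma~\ref{lem:vertex} to $G-S$ to
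get a vertex $v$. Every unused label is at least $2$, so $v$ may take any of
them, and $S+v$ is a larger seed.

Hence $|S|=k$ and $\xi(G-S)\leq(k-2)(q-1)$. By minimality, $G-S$ has an
$L$-coloring that uses each color at most $q-1$ times. As in~\cite{KPW}, extend
it by giving the vertices of $S$ distinct colors, in decreasing order of their
labels. This is possible, since the vertex with label $i$ must avoid at most
$i+(k-1-i)<k$ colors. Now each color is used at most $q$ times, contrary to the
choice of $L$.
\end{proof}

We apply this to light, isolated, medium and heavy vertices in turn.

\begin{lem}\label{lem:light}
If a light vertex $x$ has a light neighbor, then $x$ has a heavy neighbor and
$G$ has no isolated vertex.
\end{lem}

\begin{proof}
By (W1) and (W2), each component of the graph induced by the light vertices is a
path. Let $x_1\dots x_s$ be the one containing $x$, so $s\geq2$. If $x_1$ is a
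leaf of $G$, then $x_1,x_2$ form a seed with labels $0,1$. So $x_1$ has a
neighbor $z$ of positive weight. If $w(z)\leq k-2$, then $d(z)\leq k$, and
$x_1,x_2,z$ form a seed with labels $0,1,k-1$. Thus $w(z)\geq k-1\geq2$. In
particular $x_1$ has a heavy neighbor, and by symmetry so does $x_s$.

By Lemma~\ref{lem:delete}(b), every $3$-set that contains $x_1$ but not $z$
satisfies \eqref{eq:seed}. If $s\geq3$, then $x_2,x_1,x_3$ form a seed with
labels $0,1,2$. So $s=2$ and $x\in\{x_1,x_s\}$. If $u$ is an isolated vertex,
then $u,x_1,x_2$ form a seed with labels $0,1,2$.
\end{proof}

\begin{lem}\label{lem:isolated}
If $G$ has an isolated vertex $u$, then every light vertex $x\neq u$ has two
neighbors, both of weight at least $k-1$.
\end{lem}

\begin{proof}
If $d(x)\leq1$, then $u,x$ form a seed with labels $0,1$. So $d(x)=2$. Let
$z\in N(x)$. By Lemma~\ref{lem:light}, $z$ is not light. If $w(z)\leq k-2$, then
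$u,x,z$ form a seed with labels $0,1,k-1$.
\end{proof}

\begin{lem}\label{lem:medium}
Let $x$ be a light vertex with a medium neighbor $z$ and no heavy neighbor. Then
$x$ is the only light neighbor of $z$. Moreover, if $w(z)=1$, then $z$ has two
heavy neighbors.
\end{lem}

\begin{proof}
Here $k\geq4$, so the labels $0,1,k-2,k-1$ are distinct. By
Lemma~\ref{lem:light}, $N(x)$ consists of one or two medium vertices. If $z$ has
another light neighbor $x'$, then $N[x]+x'$ is a seed: give $x,x'$ the labels
$0,1$, and use \eqref{eq:label} to label $N(x)$ from $\{k-2,k-1\}$.

Now suppose that $w(z)=1$ and $z$ has at most one heavy neighbor. Put
$S:=N[x]+y$ if $z$ has a medium neighbor $y$, and $S:=N[x]$ otherwise. Then $z$
has at most one neighbor outside $S$: in the first case because $d(z)\leq3$, and
in the second because its neighbors other than $x$ are heavy. Give $x,z$ the
labels $0,1$. At most two vertices of $S$ remain. They are medium, and by
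\eqref{eq:label} they can be labeled from $\{k-2,k-1\}$. So $S$ is a seed.
\end{proof}

A \emph{private neighbor} of a heavy vertex $z$ is a light vertex whose only
heavy neighbor is $z$.

\begin{lem}\label{lem:heavy}
If a heavy vertex $z$ has at least $k-1$ non-heavy neighbors, and at least $k-2$
of them are private, then $d(z)\geq2k-2$.
\end{lem}

\begin{proof}
Let $X=\{x_0,\dots,x_{k-3}\}$ consist of $k-2$ private neighbors of $z$. If
$x_0$ has a neighbor outside $X+z$, call it $y$. Otherwise let $y$ be a
non-heavy neighbor of $z$ outside $X$. In both cases $y$ is non-heavy. Put
$S:=X+y+z$. Outside $S$, the vertex $x_0$ has no neighbor, each other $x_i$ has
at most one, and $y$ has at most $k-2$ by \eqref{eq:label}. If $d(z)\leq2k-3$,
then $z$ has at most $k-1$ neighbors outside $S$, and so $x_0,\dots,x_{k-3},y,z$
form a seed with labels $0,\dots,k-1$.
\end{proof}

\section{Discharging}\label{sec:dis}

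Give each vertex $v$ the charge
\[
\mu(v):=\frac{k}{k-2}\,w(v)-1=w(v)-1+\frac{2w(v)}{k-2}.
\]
As $w(V)\leq(k-2)q$ and $|G|=kq$, the total charge is at most $0$. Move charge
by two rules.
\begin{enumerate}[label=(R\arabic*)]
\item A heavy vertex sends $1$ to each private neighbor and $\frac12$ to each
other non-heavy neighbor.
\item A medium vertex sends $1$ to each light neighbor that has no heavy
neighbor.
\end{enumerate}
Write $\mu^*(v)$ for the resulting charge of $v$.

\begin{lem}\label{lem:charge}
If $v$ is light and not isolated, then $\mu^*(v)\geq0$. If $v$ is not light,
then $\mu^*(v)>0$.
\end{lem}

\begin{proof}
Suppose $v$ is light and not isolated. Then $\mu(v)=-1$. If $v$ has a heavy
neighbor, it receives $1$ in total by (R1). Otherwise its neighbors are medium
by Lemma~\ref{lem:light}, and it receives at least $1$ by (R2).

Suppose $v$ is medium. Then $\mu(v)>w(v)-1\geq0$, and $v$ sends at most $1$ by
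Lemma~\ref{lem:medium}. So we are done unless $w(v)=1$ and $v$ sends $1$. In
that case $v$ has two heavy neighbors by the same lemma, and it regains $1$ by
(R1).

Suppose $v$ is heavy, and set $t:=w(v)\geq k-2$. Then $\mu(v)\geq t+1$ and
$d(v)\leq t+2$. If $\mu^*(v)\leq0$, then $v$ sends at least $t+1$, so it has at
least $t+1\geq k-1$ non-heavy neighbors. If $p$ of them are private, then
$p+\frac12(t+2-p)\geq t+1$, so $p\geq t\geq k-2$. Now Lemma~\ref{lem:heavy}
gives $t\geq d(v)-2\geq2(k-2)$. Hence $\mu(v)\geq t+3>d(v)$, which is more than
$v$ sends, a contradiction.
\end{proof}

To complete the proof of Theorem~\ref{thm:general}, we show that the total
charge is positive. At most $(k-2)q$ vertices have positive weight, so at least
two vertices are light.

First suppose that no light vertex is isolated. Then some vertex is not light,
by Lemma~\ref{lem:light}, and the total charge is positive by
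Lemma~\ref{lem:charge}.

Now let $u$ be an isolated light vertex, and let $x$ be another light vertex. By
Lemma~\ref{lem:isolated}, $u$ is the only isolated light vertex, no heavy vertex
has a private neighbor, and $x$ has two neighbors $z$ with $w(z)\geq k-1\geq2$.
Each of these two satisfies
\[
\mu^*(z)\geq w(z)+1-\frac{w(z)+2}{2}=\frac{w(z)}2\geq1.
\]
Since $\mu^*(u)=-1$ and no other vertex has negative charge, the total is again
positive. This contradiction proves Theorem~\ref{thm:general}, and with it
Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:rem}

\noindent 1. Theorem~\ref{thm:general} also implies the version of
Theorem~\ref{thm:main} that allows leaves \cite[Theorem~2.1]{KKX}. Let $V_1$ be
the set of leaves of $G$. Put $(\varepsilon,\sigma):=(6,0)$ if $k=3$, and
$(\varepsilon,\sigma):=(4,|V_1|\bmod2)$ if $k=4$. That version says that $G$ is
SE $k$-choosable if
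\[
\varepsilon\|G[A]\|-(\varepsilon+1)|A|+\frac{\varepsilon}{2}|A\cap V_1|
\leq2-\sigma\quad\text{for all }A\subseteq V.
\]
Such a graph satisfies \eqref{eq:3} or \eqref{eq:4}, so it is $2$-degenerate.
Let $H$ be the union of its components with maximum degree at least $3$, and set
$h:=|H|$. By \eqref{eq:xi}, $\xi(H)=2\|H\|-2h+|V(H)\cap V_1|$. This has the
parity of $|V_1|$, since every other component has $0$ or $2$ leaves. Taking
$A=V(H)$ gives
\[
\frac{\varepsilon}{2}\,\xi(H)\leq h+2-\sigma.
\]
For $k=3$ we get $\xi(H)\leq b_3(h)$. For $k=4$ we get
$\xi(H)\leq\lfloor h/2\rfloor+1$, which equals $b_4(h)$ unless $4$ divides $h$.
If $4$ divides $h$, then $\xi(H)=h/2+1$ would force $\sigma=1$ and violate the
last display; so again $\xi(H)\leq b_4(h)$. The other components are paths, with
excess $0$, and cycles, with excess $1$. Thus $\xi(G)\leq b_k(|G|)$ by
\eqref{eq:b}.

\medskip
\noindent 2. For every $k\geq3$, a graph $G$ with $\delta(G)\geq2$ and
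$\mad(G)\leq3-\frac2k$ is SE $k$-choosable. Indeed, $G$ is $2$-degenerate, and
the deduction in Section~\ref{sec:setup} applies with
$\xi(H)\leq(1-\frac2k)h\leq b_k(h)$. We do not claim that this is sharp for
$k\geq5$. For $k=5$ it gives $\frac{13}5$, while \cite{KKX} suggests a threshold
near $\frac{14}5$.

\medskip
\noindent 3. The bound on the excess itself is sharp for every $k\geq3$. Let
$n=kq+r$ with $q\geq2$ and $0\leq r\leq k-2$, and take the disjoint union of a
star with $n-2q+3$ leaves and $q-2$ copies of $K_2$. This forest has $n$
vertices and excess $b_k(n)+1$. An independent set containing the center of the
star has at most $q-1$ vertices, so there is no equitable $k$-coloring.

\end{document}
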